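\documentclass{amsart}

\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\Code}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\title{Completing orthogonal systems of integer vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11C20, 11H55; Secondary 68Q17, 05B20}


\begin{document}

\begin{abstract}
By a theorem of Hsia, $k$ orthogonal vectors of equal length in $\Z^n$
can be completed to $n$ such vectors whenever $n-k \le 7$ and there is
no rational obstruction. Erd\'elyi, Maga, and Z\'abr\'adi raised the
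problem of deciding when a completion exists for $n-k>7$. We give a
necessary and sufficient condition for $n-k=8$, and we show that the
general problem is NP-complete, even for vectors of one fixed length.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the problem of completing a set of orthogonal
integer vectors to the edges of a cube. We write $x \cdot y$ for the
standard inner product on $\R^n$, and we call $x \cdot x$ the
\emph{norm} of $x$. A \emph{$k$-icube} of norm $N \ge 1$ in $\Z^n$ is a
sequence of $k$ pairwise orthogonal vectors of norm $N$ in $\Z^n$, or
equivalently a $k \times n$ integer matrix $V$ with
\[
VV^T = NI.
\]
Its \emph{codimension} is $n-k$, and it \emph{extends} if its rows are
among the rows of an $n$-icube in $\Z^n$.

There is an obstruction that has nothing to do with integrality. Call
$N$ \emph{admissible} in dimension $n$ if $AA^T = NI$ for some rational
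$n \times n$ matrix $A$. This means that $N$ is a square if $n$ is odd
and a sum of two squares if $n \equiv 2 \pmod 4$, while every $N$ is
admissible if $4$ divides $n$ (see \cite{Hs} or \cite[\S1.1]{EMZ}).

Icubes in dimensions three and four have been studied in detail
\cite{Sa,GKMS,KK,LG,CJ}, often by factoring integral quaternions. The
strongest general result is due to Hsia \cite[Theorem~2]{Hs}: an icube
of admissible norm and codimension at most $7$ always extends. For
closely related completion theorems, see Hall \cite{Ha} and Verheiden
\cite{Ve}. The number $7$ cannot be increased. The vector
$(1,\dots,1) \in \Z^9$ has norm $9$, and every integer vector
orthogonal to it has even norm.

Erd\'elyi, Maga, and Z\'abr\'adi give further examples of this kind,
and they remark that it is not clear how to decide whether an icube
extends when its codimension exceeds $7$ \cite[\S1.2]{EMZ}. A finite
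search will answer the question in any given case, so what one wants is
a usable criterion. We find such a criterion in codimension $8$, and we
show that no efficient criterion exists in general unless
$\mathrm{P}=\mathrm{NP}$:

\begin{theorem} \label{theorem:main}
An icube of norm $N$ and codimension $8$ extends if and only if $N$ is
admissible and some integer vector orthogonal to the icube has norm
equal to an odd multiple of $N$.

Without a restriction on the codimension, deciding whether an icube
extends is NP-complete. It remains so for icubes of the single norm
$3^{12}$, or of norm $m^2$ for any fixed multiple $m$ of $3$ with
$m>480$.
\end{theorem}

The first part says something new even about single vectors. The
complex numbers, quaternions, and octonions show that every nonzero
vector in $\Z^2$, $\Z^4$, or $\Z^8$ extends. Although there are no more
composition algebras, we will see in Corollary~\ref{cor:vectors} that
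the same holds in $\Z^{12}$ and $\Z^{16}$, and we will also determine
which vectors extend in $\Z^9$ and $\Z^{10}$.

The proof of the first part follows Hsia in reducing the problem to the
classification of unimodular lattices. For the second part, the main
step is to show that every integral lattice in $\Q^c$ arises from an
icube. The codimension is unbounded in our hardness proof, and we do not
determine the complexity of the problem in a fixed codimension
$c \ge 9$.

\section{A lattice associated to an icube} \label{sec:lattice}

All our lattices are positive definite. We write $J^*$ for the dual of
a lattice $J$, so $J$ is integral if $J \subseteq J^*$ and unimodular
if $J=J^*$. An integral lattice is \emph{odd} if it has a vector of odd
norm. An \emph{embedding} is a homomorphism that preserves inner
products, and a \emph{lattice in $\Q^c$} always has rank $c$ and carries
the standard inner product.

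Let $V$ be an icube in $\Z^n$ of norm $N$ and codimension $c$. Let
$V^\perp \subseteq \Q^n$ be the orthogonal complement of its rows, and
let $\pi = I - V^TV/N$ be the orthogonal projection onto $V^\perp$. We
set
\[
L_V = V^\perp \cap \Z^n
\qquad\text{and}\qquad
J_V = \sqrt{N}\,\pi(\Z^n).
\]
The generators $\sqrt{N}\,\pi(e_1),\dots,\sqrt{N}\,\pi(e_n)$ of $J_V$
have Gram matrix $NI-V^TV$, and so $J_V$ is an integral lattice of rank
$c$. Since $x \cdot \pi(y) = x \cdot y$ for $x \in V^\perp$, its dual is
\begin{equation} \label{eq:dual}
J_V^* = L_V/\sqrt{N}.
\end{equation}

\begin{lemma} \label{lemma:embed}
The icube $V$ extends if and only if $J_V$ embeds in $\Z^c$.
\end{lemma}

\begin{proof}
Let $B$ be a $c \times n$ integer matrix, and let $A$ be the square
matrix obtained by placing $B$ below $V$. The equation $AA^T=NI$ is
equivalent to $A^TA=NI$, and hence to
\[
B^TB = NI - V^TV.
\]
The last equation says that sending $\sqrt{N}\,\pi(e_j)$ to the $j$-th
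column of $B$ defines an embedding of $J_V$ in $\Z^c$.
\end{proof}

\begin{lemma} \label{lemma:witt}
If $N$ is admissible, then $J_V$ is isometric to a lattice in $\Q^c$.
\end{lemma}

\begin{proof}
Give $\Q^n$ the inner product $N x \cdot y$. By admissibility, this
space has an orthonormal basis. The rows of $V/N$ are orthonormal in
it, so their complement $V^\perp$ has an orthonormal basis by Witt's
cancellation theorem. This complement is isometric to
$J_V \otimes \Q$.
\end{proof}

The next lemma is a standard fact, and the formula in its proof is a
version of Kneser's neighbor construction \cite{Kn}.

\begin{lemma} \label{lemma:unimodular}
Every integral lattice $J$ in $\Q^c$ is contained in a unimodular
lattice in $\Q^c$.
\end{lemma}

\begin{proof}
Let $U = J + (\Z^c \cap J^*)$. Duality interchanges sums and
intersections, so $U^* = J^* \cap (\Z^c + J)$. This equals $U$ by the
modular law, because $J \subseteq J^*$.
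\end{proof}

We will use the classification of unimodular lattices of small rank
(see \cite{Kn} or Chapter~16 of \cite{CS}): a unimodular lattice of
rank $c \le 7$ is isometric to $\Z^c$, and an odd unimodular lattice of
rank $8$ is isometric to $\Z^8$. Hsia's theorem follows from the first
of these statements and the three lemmas.

\section{Codimension eight} \label{sec:eight}

We now prove the first part of Theorem~\ref{theorem:main}, along with a
simpler form of it for odd norms. Let $\one = (1,\dots,1)$.

\begin{theorem} \label{theorem:eight}
Let $V$ be an icube of admissible norm $N$ and codimension $8$. Then
$V$ extends if and only if $L_V$ contains a vector whose norm is an odd
multiple of $N$. If $N$ is odd, then $V$ extends if and only if the sum
of its rows is not congruent to $\one$ modulo $2$.
\end{theorem}

\begin{proof}
If $V$ extends, then any of the new rows is a vector of norm $N$ in
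$L_V$. Conversely, suppose the norm of $w \in L_V$ is an odd multiple
of $N$. By \eqref{eq:dual}, the vector $x = w/\sqrt{N}$ lies in
$J_V^*$, and its norm is an odd integer. Thus $J_V + \Z x$ is an odd
integral lattice. By Lemmas~\ref{lemma:witt}
and~\ref{lemma:unimodular}, it is contained in a unimodular lattice of
rank $8$, which is odd and hence isometric to $\Z^8$. Now
Lemma~\ref{lemma:embed} shows that $V$ extends.

Suppose $N$ is odd, and let $v_1,\dots,v_k$ be the rows of $V$. Since
we may multiply a vector of $L_V$ by $N$, the criterion says that $L_V$
is odd. Note that $w \cdot w \equiv w \cdot \one \pmod 2$ for all
$w \in \Z^n$. If $\sum_i v_i \equiv \one \pmod 2$, then every vector of
$L_V$ therefore has even norm. Otherwise, choose $y \in \Z^n$ for which
$y \cdot (\one - \sum_i v_i)$ is odd, and let
\[
w = Ny - \sum_i (y \cdot v_i) v_i \in L_V.
\]
Each $v_i \cdot \one$ is odd, so
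$w \cdot \one \equiv y \cdot \one - \sum_i y \cdot v_i \equiv 1
\pmod 2$, and $L_V$ is odd.
\end{proof}

\begin{corollary} \label{cor:vectors}
Every nonzero vector in $\Z^{12}$ or $\Z^{16}$ extends. A nonzero
vector in $\Z^{10}$ extends if and only if its norm is a sum of two
squares. A nonzero vector in $\Z^9$ extends if and only if its norm is
a square and at least one of its coordinates is even.
\end{corollary}

\begin{proof}
The conditions are necessary, by admissibility and
Theorem~\ref{theorem:eight}. Let $v \in \Z^n$ be a row vector of norm
$N$ that satisfies them. We argue by induction on $N$, using the
following observation: if $v=wS$, where $S$ is an $n$-icube and $w$ is
a row of an $n$-icube $A$, then $v$ is a row of the $n$-icube $AS$.

\medskip
\noindent \emph{Case} 1A: $n \in \{10,12,16\}$ and $N$ is odd.
Let $\rho = n-8$, which is $2$, $4$, or $8$ and divides $n$. We can
partition the coordinates into blocks of size $\rho$ so that the
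entries of $v$ in some block have even sum. Indeed, at least $n/2$
entries have the same parity, and $\rho$ is even and at most $n/2$.

The multiplication table of the complex numbers, quaternions, or
octonions turns each block into the first row of a $\rho \times \rho$
matrix whose rows are orthogonal and of equal norm, and in which each
column consists of the entries of the block up to sign and order.
Placing these matrices side by side gives a $\rho$-icube of codimension
$8$ with first row $v$. The sum of its rows has even entries in our
chosen block, so it extends by Theorem~\ref{theorem:eight}.

\medskip
\noindent \emph{Case} 1B: $n \in \{10,12,16\}$ and $N$ is even.
The number of odd entries of $v$ is even, so we can group the entries
into pairs of equal parity. Then $v=wS$ with $w \in \Z^n$, where $S$ is
block diagonal with blocks
$\left(\begin{smallmatrix} 1 & 1 \\ 1 & -1 \end{smallmatrix}\right)$.
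The norm $N/2$ of $w$ is admissible, so $w$ extends by induction.

\medskip
\noindent \emph{Case} 2A: $n=9$ and $N$ is odd.
This is an instance of Theorem~\ref{theorem:eight}.

\medskip
\noindent \emph{Case} 2B: $n=9$ and $N$ is even.
First, note that every $x \in \Z^4$ with odd entries can be written as
$yH$, with $y \in \Z^4$ and $H$ a Hadamard matrix of order $4$. To see
this, change signs so that $x \equiv \one \pmod 4$, take $H$ to have
first row $\one$, and let $y = xH^T/4$. The norm of $y$ is odd, so $y$
has an even entry.

Since $4$ divides $N$, the number of odd entries of $v$ is $0$, $4$, or
$8$. We write $v=wS$, where $S$ is block diagonal and its blocks are
Hadamard matrices of order $4$ and copies of the $1 \times 1$ matrix
$(2)$. If $v$ has odd entries, we use a Hadamard block for each group
of four of them. If $v$ is twice a vector with odd entries, we use one
Hadamard block, by means of the equation $2x=(2y)H$. Otherwise we take
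$S=2I$. In each situation $w$ is an integer vector of square norm $N/4$
with an even entry, so it extends by induction.
\end{proof}

\section{Icubes with a prescribed lattice} \label{sec:realize}

By Lemma~\ref{lemma:witt}, the lattice of an icube of admissible norm
is isometric to an integral lattice in $\Q^c$. In this section we show
that there is no other restriction on it. The construction uses the
classical block form of a Householder reflection, and it does not
require us to know whether the lattice embeds in $\Z^c$.

\begin{proposition} \label{prop:realize}
Let $J$ be an integral lattice in $\Q^c$, generated by the columns of a
$c \times r$ matrix $C$, and let $G=C^TC$. Let $d$ and $m$ be positive
integers such that $dC$ has integer entries, $d$ divides $m$,
$m\Z^c \subseteq J$, and
\begin{equation} \label{eq:dominant}
\frac{2m}{d} > \max_i \sum_j |G_{ij}|.
\end{equation}
Then there is an icube $V$ of norm $m^2$ and codimension $c$ with $J_V$
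isometric to $J$. For fixed $d$ and $m$, it can be computed from $C$ in
polynomial time.
\end{proposition}

\begin{proof}
Let $P = (2m/d)I - G$. This is a symmetric integer matrix, and
\eqref{eq:dominant} shows that
\[
t_i = P_{ii} - \sum_{j \ne i} |P_{ij}|
\]
is at least $1$ for each $i$. Let $W$ be the matrix with $r$ columns
that has the following rows: for each $i<j$, it has $|P_{ij}|$ copies
of $e_i + \sgn(P_{ij}) e_j$, and for each $i$, it has $t_i$ copies of
$e_i$ and $2d-1$ zero rows. Then $W^TW=P$, and the number $k$ of rows
is at most $r(2m/d+2d)$.

For each $i$, group one of the rows equal to $e_i$ with the $2d-1$ zero
rows belonging to $i$. Let $O$ be the $k \times k$ matrix that acts on
each of these groups of $2d$ coordinates as the reflection
$y \mapsto y - (y \cdot \one)\one/d$, and as the identity on the other
coordinates. It is symmetric and orthogonal, and $dO$ has integer
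entries. The integer matrix $X = dOW$ has $-e_i$ in each position where
$W$ has a zero row belonging to $i$.

Now let $Y = \left(\begin{smallmatrix} W \\ C \end{smallmatrix}\right)$,
so that $Y^TY = (2m/d)I$. The symmetric matrix $mI-dYY^T$ has square
$m^2I$, and therefore
\[
A = (mI - dYY^T)
\begin{pmatrix} O & 0 \\ 0 & I \end{pmatrix}
=
\begin{pmatrix}
mO - WX^T & -W(dC)^T \\
-CX^T & mI - C(dC)^T
\end{pmatrix}
\]
satisfies $AA^T=m^2I$. Let $V$ consist of the first $k$ rows of $A$,
and let $B$ consist of the other $c$ rows. The entries of $V$ are
integers, so $V$ is an icube of norm $m^2$.

Because $B^TB = m^2I - V^TV$, the lattice $J_V$ is isometric to the
lattice generated by the columns of $B$. These columns lie in $J$,
since $X$ and $dC$ are integer matrices and $m\Z^c \subseteq J$. They
include all the columns of $C$, since each $-e_i$ is a row of $X$.
Hence they generate $J$.
\end{proof}

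Suitable integers $d$ and $m$ exist for every integral lattice $J$ in
$\Q^c$. One consequence is that Theorem~\ref{theorem:eight} has no
analogue involving only $N$ and the genus of $L_V$ in any codimension
$c \ge 9$. Indeed, $\Z^c$ and $E_8 \oplus \Z^{c-8}$ are nonisometric
odd unimodular lattices in $\Q^c$, and they belong to the same genus.
Applying the proposition to both, with the same value of $m$, gives two
icubes of which only the first extends. By \eqref{eq:dual}, their
lattices $L_V$ are isometric to $m\Z^c$ and $m(E_8 \oplus \Z^{c-8})$.

\section{Ternary codes and lines in projective space} \label{sec:codes}

We next describe a family of lattices for which embedding in $\Z^c$ is
a combinatorial question. We begin with the well-known classification
of weighing matrices of weight $3$ (see \cite{CRS}). The basic example
is
\[
M_0 =
\begin{pmatrix}
1 & 0 & 1 & 1 \\
0 & 1 & 1 & -1 \\
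1 & 1 & -1 & 0 \\
1 & -1 & 0 & -1
\end{pmatrix},
\]
which satisfies $M_0M_0^T=3I$. Its kernel modulo $3$ is the tetracode,
spanned by its first two rows.

\begin{lemma} \label{lemma:blocks}
Let $M$ be a square integer matrix with $M^TM=3I$. After a permutation
of its rows and columns, $M$ is block diagonal with $4 \times 4$
blocks. The kernel of each block modulo $3$ is a two-dimensional
subspace of $\F_3^4$, in which every nonzero vector has exactly three
nonzero entries.
\end{lemma}

\begin{proof}
Each row and each column has three nonzero entries, all equal to
$\pm 1$. By orthogonality, the supports of two distinct rows share zero
or two columns. Consider a row, say with support $\{1,2,3\}$. These
three columns contain two further nonzero entries each, so exactly
three other rows meet them, with supports $\{1,2,x\}$, $\{1,3,y\}$, and
$\{2,3,z\}$, where $x,y,z \notin \{1,2,3\}$. Any two of these supports
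intersect, and hence $x=y=z$. The four rows account for all the nonzero
entries in the columns $1,2,3,x$, so they form a block.

If $K$ is a block, then $\det K = \pm 9$ and $3K^{-1}=K^T$ is integral,
so the elementary divisors of $K$ are $1,1,3,3$. Thus its kernel and
its row space modulo $3$ both have dimension $2$, and they coincide
because $KK^T \equiv 0 \pmod 3$. Every vector in the kernel is
therefore orthogonal to itself, which means that its number of nonzero
entries is divisible by $3$.
\end{proof}

Let $\Omega$ be a multiset of $c$ points in the projective space
$\Proj(\F_3^s)$, represented by column vectors $p_1,\dots,p_c$. We call
$\Omega$ \emph{balanced} if $4$ divides $c$ and $\sum_j p_jp_j^T=0$. This
does not depend on the representatives, which are unique up to sign.
For example, a line is balanced: its points are $a,b,a+b,a-b$, and the
sum is $3(aa^T+bb^T)$.

Suppose $\Omega$ is balanced. The row space $\Code \subseteq \F_3^c$ of
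the matrix with columns $p_1,\dots,p_c$ is then a self-orthogonal code,
and Construction~A (see Chapter~7 of \cite{CS}) gives an integral
lattice
\[
J_\Omega = \frac{1}{\sqrt{3}} \{ x \in \Z^c : (x \bmod 3) \in \Code \}.
\]

\begin{proposition} \label{prop:lines}
The lattice $J_\Omega$ embeds in $\Z^c$ if and only if $\Omega$ can be
partitioned into lines.
\end{proposition}

\begin{proof}
An embedding extends to an orthogonal transformation $g$ of $\R^c$.
Since $J_\Omega$ contains $\sqrt{3}\,\Z^c$, the matrix $M=\sqrt{3}\,g$
has integer entries, and $g(x/\sqrt{3}) = Mx/3$. Thus, embeddings
correspond to integer matrices $M$ with $M^TM=3I$ whose kernel modulo
$3$ contains $\Code$.

Given such an $M$, partition the coordinates into sets of four as in
Lemma~\ref{lemma:blocks}. The restriction $\Code'$ of $\Code$ to one of
these sets lies in the kernel of the corresponding block. No coordinate
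vanishes identically on $\Code'$, because the vectors $p_j$ are
nonzero. If $\Code'$ had dimension at most $1$, it would therefore
contain a vector with four nonzero entries, which is impossible. Hence
$\Code'$ is the whole kernel, and the four vectors $p_j$ span a
two-dimensional space. No two of them are proportional, since otherwise
some nonzero vector of $\Code'$ would have two zero entries. They are
thus the four points of a line.

Conversely, suppose $\Omega$ is partitioned into lines. Changing the
signs and order of the vectors $p_j$ does not change the isometry class
of $J_\Omega$, so we may assume that each line is listed as
$a,b,a+b,a-b$. Then $\Code$ restricts to the tetracode on each line, and
we can take $M$ to be a direct sum of copies of $M_0$.
\end{proof}

\section{Satisfiability and partitions into lines} \label{sec:sat}

Tovey \cite{To} proved that satisfiability is NP-complete for Boolean
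formulas in conjunctive normal form in which each clause involves
exactly three distinct variables and each variable occurs at most four
times. In this section we turn such a formula into a balanced multiset
of points, and then into an icube. For a multiset $S$ of points, we
write $[S]$ for its multiplicity function. All projective spaces are
over $\F_3$.

The construction has two ingredients. The first is the hyperbolic
quadric in $\Proj(\F_3^2 \otimes \F_3^2)$, which consists of the $16$
points represented by pure tensors. It contains exactly eight lines,
and they form two \emph{rulings}. Each ruling partitions the quadric,
and lines from different rulings meet.

The second is an affine part of the same quadric. Let $\ell$ and
$\ell'$ be distinct lines through a point $p$, spanned by $p,a$ and by
$p,b$, respectively. Adjoin a new basis vector $z$ to the ambient
space, and let
\[
S = \{ z + \alpha a + \beta b + \alpha\beta p : \alpha,\beta \in \F_3 \}.
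\]
We call this set of nine points a \emph{switch} between $\ell$ and
$\ell'$. It is partitioned by the three affine lines on which $\beta$
is constant, and their points at infinity are the points $a+\beta p$ of
$\ell \setminus \{p\}$. The multiplicity functions of the three
corresponding projective lines therefore add up to
\begin{equation} \label{eq:switch}
[S] - [p] + [\ell].
\end{equation}
We say that these three lines \emph{use} $\ell$. In the same way, the
three lines on which $\alpha$ is constant use $\ell'$. The set $S$
contains no other affine lines, because $\alpha\beta$ restricts to an
affine function only along lines on which $\alpha$ or $\beta$ is
constant.

Now fix a formula of Tovey's type. Start with the direct sum of a space
$E_x = \F_3^2 \otimes \F_3^2$ for each variable $x$ and a space
$E_\gamma = \F_3^2$ for each clause $\gamma$. Let $Q_x$ be the quadric
in $\Proj(E_x)$, with its rulings labeled true and false, and let
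$L_\gamma$ be the line $\Proj(E_\gamma)$.

For each occurrence $o$ of a variable $x$ in a clause $\gamma$, choose
a line $\ell_o \subset Q_x$. We take it from the false ruling if $x$ is
negated in $\gamma$ and from the true ruling otherwise, and we choose
different lines for different occurrences. This is possible because $x$
occurs at most four times. Choose points $q_o \in \ell_o$ and
$w_o \in L_\gamma$, and let $m_o$ be the line through them. We call its
other two points, $q_o \pm w_o$, its \emph{mixed points}. Finally,
introduce a switch $S_o$ between $\ell_o$ and $m_o$ and a switch $S'_o$
between $m_o$ and $L_\gamma$, each with its own new basis vector.

Define $\Omega$ by
\begin{equation} \label{eq:omega}
[\Omega] = \sum_x [Q_x] + 2\sum_\gamma [L_\gamma]
+ \sum_o \big( [m_o] + [S_o] - [q_o] + [S'_o] - [w_o] \big).
\end{equation}
The multiplicities are nonnegative, since $q_o$ and $w_o$ lie on $m_o$.
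By \eqref{eq:switch}, the function $[\Omega]$ is an integer combination
of multiplicity functions of lines, so $\Omega$ is balanced.

\begin{lemma} \label{lemma:base}
The only lines contained in the union of the sets $Q_x$, $L_\gamma$,
and $m_o$ are the lines $L_\gamma$, the lines $m_o$, and the lines on
the quadrics $Q_x$.
\end{lemma}

\begin{proof}
Let $\lambda$ be a line in this union, and suppose it contains a mixed
point of $m_o$, where $o$ is an occurrence of $x$ in $\gamma$. The
projection to $E_x$ does not vanish identically on $\lambda$, so it is
nonzero at three or more of the four points. The same is true of the
projection to $E_\gamma$. Thus, both projections are nonzero at two
points of $\lambda$. The only such points in the union are the mixed
points of $m_o$, and hence $\lambda=m_o$.

If $\lambda$ contains no mixed point, then each of its points lies in a
single summand $E_x$ or $E_\gamma$. They must all lie in the same one,
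since a sum of nonzero vectors from different summands lies in none.
\end{proof}

\begin{proposition} \label{prop:sat}
The multiset $\Omega$ can be partitioned into lines if and only if the
formula is satisfiable.
\end{proposition}

\begin{proof}
Suppose we have a satisfying assignment, and select in each clause one
occurrence whose literal is true. For a selected occurrence $o$, cover
$S_o$ by the three lines that use $\ell_o$ and $S'_o$ by the three that
use $m_o$. For any other occurrence $o$ in a clause $\gamma$, cover
$S_o$ using $m_o$ and $S'_o$ using $L_\gamma$. Then each $m_o$ is used
once and each $L_\gamma$ twice. By \eqref{eq:switch} and
\eqref{eq:omega}, what remains of $\Omega$ is the union of the quadrics
with the selected lines $\ell_o$ removed. The selected lines on $Q_x$
are distinct members of the ruling labeled by the value of $x$, so the
other members of these rulings complete the partition.

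Conversely, suppose $\Omega$ is partitioned into lines. The points of a
switch are the only points of $\Omega$ at which its new coordinate is
nonzero, and they have multiplicity one. A line of the partition that
meets the switch therefore meets it in an affine line. A line of
constant $\alpha$ intersects every line of constant $\beta$, so the
partition contains all three lines of one kind and none of the other.
Thus, each switch uses exactly one of its two lines. The lines of the
partition that meet no switch are among those listed in
Lemma~\ref{lemma:base}.

For each line $\lambda$ listed in that lemma, let $y_\lambda$ be the
number of times it appears in the partition plus the number of switches
that use it. Equations \eqref{eq:switch} and \eqref{eq:omega} give
\[
\sum_\lambda y_\lambda [\lambda]
= \sum_x [Q_x] + 2\sum_\gamma [L_\gamma] + \sum_o [m_o].
\]
Evaluating at a mixed point shows that $y_{m_o}=1$ for every $o$. After
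canceling these terms, we find that $y_{L_\gamma}=2$ for every
$\gamma$, and that the lines on $Q_x$ with $y_\lambda>0$ partition
$Q_x$. Lines from different rulings meet, so these lines form a single
ruling. Assign its label to $x$.

Consider a clause $\gamma$. At most two of its three switches $S'_o$
use $L_\gamma$, so one of them uses $m_o$. Since $y_{m_o}=1$, the
switch $S_o$ for that occurrence must use $\ell_o$. Then
$y_{\ell_o}>0$, which says that the literal is true.
\end{proof}

It remains to control the norm when we apply
Proposition~\ref{prop:realize}. Let $H$ be the matrix with entries in
$\{0,\pm1\}$ whose columns represent the $c$ points of $\Omega$. Each
point involves at most one summand $E_x$, one summand $E_\gamma$, and
one new basis vector, so each column of $H$ has at most $4+2+1=7$
nonzero entries. Each occurrence contributes $20$ points to
\eqref{eq:omega}. A row of $H$ therefore has at most
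$16+4\cdot20=96$ nonzero entries if it belongs to a variable, at most
$8+3\cdot20=68$ if it belongs to a clause, and $9$ if it belongs to a
switch.

The lattice $J_\Omega$ is generated by the vectors $\sqrt{3}\,e_j$ and
$h_i/\sqrt{3}$, where $h_i$ runs over the rows of $H$. In the Gram
matrix $G$ of these generators, the sum of the absolute values in a row
is at most $3+7=10$ for a generator of the first kind, and at most
\[
96 + \frac{96 \cdot 7}{3} = 320
\]
for one of the second kind.

Let $M$ be the direct sum of $c/4$ copies of $M_0$. The orthogonal
transformation $M/\sqrt{3}$ carries $J_\Omega$ to a lattice $J$ in
$\Q^c$ with
\[
3\Z^c = MM^T\Z^c \subseteq M\Z^c \subseteq J \subseteq \tfrac13\Z^c.
\]
We can therefore apply Proposition~\ref{prop:realize} to the images of
our generators, with $d=3$ and with $m$ any multiple of $3$ such that
$2m/3>320$. For fixed $m$, this produces in polynomial time an icube
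$V$ of norm $m^2$ with $J_V$ isometric to $J_\Omega$. By
Lemma~\ref{lemma:embed} and Propositions~\ref{prop:lines}
and~\ref{prop:sat}, it extends exactly when the formula is satisfiable.
We obtain the following theorem.

\begin{theorem}
Let $m>480$ be a multiple of $3$. Deciding whether an icube of norm
$m^2$ extends is NP-hard.
\end{theorem}

The problem belongs to NP whether or not the norm is fixed, since a
completion is a square matrix whose entries are at most $\sqrt{N}$ in
absolute value. Taking $m=3^6$ gives the norm $3^{12}$, and the proof
of Theorem~\ref{theorem:main} is finished. Our hard instances have many
rows, and the case of a single vector is not settled: we do not know
whether every nonzero vector in $\Z^n$ extends whenever $4$ divides
$n$.

\end{document}
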